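\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title{\scshape Explosive cores on all Cayley graphs of $\bbZ^2$\\ and giant cores for all critical planar rules}
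\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Infect the sites of the $n\times n$ torus in a random order and run majority bootstrap percolation with an arbitrary finite symmetric two-dimensional neighbourhood. We prove that the closure jumps from $o(n^2)$ to $n^2$ in one step if and only if the neighbourhood generates $\bbZ^2$. Thus, on every connected Cayley graph of $\bbZ^2$ of degree $2r$, the $(r+1)$-core is born with almost all vertices. For this class of rules, periodicity is therefore the only obstruction to explosion, as Hartarsky and Lichev predicted. No convexity or isotropy is assumed. The proof shows that a long infected cluster can be made supercritical by a few extra infections in many different places, and then uses a decision tree inequality to dispense with these infections.

We also prove an analogue of \L uczak's theorem on cores for the whole critical universality class in the plane: for every critical update family and every initial density, the set which stays healthy is typically either empty or of positive density.
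\end{abstract}

\section{Introduction}
\subsection{Background}

Repeatedly deleting vertices of degree less than $k$ from a graph leaves its \emph{$k$-core}. \L uczak~\cite{Luczak} showed that, for $k\ge3$, the $k$-core of the Erd\H os--R\'enyi graph is typically either empty or of linear size. On a lattice, the deletion procedure is bootstrap percolation~\cite{CLR,AL}, with deleted vertices called infected. The location of the transition in two dimensions is known in great generality, thanks to Bollob\'as, Smith and Uzzell~\cite{BSU} and Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS}. Much less is known about the transition itself. The results of Balogh and Bollob\'as~\cite{BB} on the critical window and of Bartha and Pete~\cite{BP} on noise sensitivity rest on the rectangles process of Aizenman and Lebowitz~\cite{AL}, which exists for very few rules.

Answering a question of Benjamini, Hartarsky and Lichev~\cite{HL} proved that the transition is \emph{explosive}: one initial infection takes the closure from a vanishing fraction of the torus to all of it. Their theorem covers the square and triangular lattices, as well as large convex neighbourhoods with fourfold rotational symmetry at the smallest critical threshold. They noted that explosion fails for a neighbourhood contained in a proper sublattice. They asked which critical models are explosive~\cite[Question~2]{HL}, and suggested that periodicity is the only obstruction.

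We confirm this for the majority rule with an arbitrary symmetric neighbourhood in the plane. We also prove a weaker form of discontinuity, which periodicity does not affect, for every critical planar rule.

\subsection{Models}

An \emph{update family} $\cU$ is a finite collection of finite non-empty subsets of $\bbZ^2\setminus\{0\}$, called \emph{rules}. A site $x$ becomes infected as soon as $x+U$ is infected for some $U\in\cU$, and then stays infected. The \emph{closure} $[A]$ is the set eventually infected from the initial set $A$, and $A$ is \emph{closed} if $[A]=A$. A direction $u$ is \emph{stable} if $\bbH_u=\{x\in\bbZ^2:\ip xu<0\}$ is closed. Following~\cite{BSU}, $\cU$ is \emph{critical} if every open semicircle contains a stable direction and some semicircle contains only finitely many.

Let $\cK=-\cK$ be a finite subset of $\bbZ^2\setminus\{0\}$ which spans $\bbR^2$, and fix weights $\mu(k)=\mu(-k)>0$ for $k\in\cK$. In the \emph{majority model}, a site $x$ is added to the infected set $Y$ when
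\begin{equation}\label{eq:maj}
\sum_{k\in\cK:\,x+k\in Y}\mu(k)\ \ge\ \frac12\sum_{k\in\cK}\mu(k).
\end{equation}
The stable directions are those orthogonal to an element of $\cK$, so the model is critical. If the weights are equal and $|\cK|=2r$, the sites which stay healthy form the $(r+1)$-core of the subgraph of the Cayley graph induced by the initially healthy sites. Examples are the two-neighbour model, the three-neighbour model on the triangular lattice, the $\boxtimes$ and $\diamond$ models of~\cite{HL}, and the anisotropic model of~\cite{vEH}.

We work on the torus $\bbT=(\bbZ/n\bbZ)^2$. Order its sites uniformly at random, let $A(t)$ consist of the first $t$ of them, and set
\[\tau=\min\{t:[A(t)]=\bbT\}.\]
Under $\bbP_p$, the set $A$ contains each site independently with probability $p$. We say that $A$ \emph{percolates} if $[A]=\bbT$, and define $\pc=\pc(n)$ by $\bbP_{\pc}([A]=\bbT)=1/2$. For critical families $\pc\to0$, so $\tau/n^2\to0$ in probability.

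\subsection{Results}

Our main theorem determines exactly which majority models are explosive.

\begin{theorem}\label{th:main}
Consider a majority model with neighbourhood $\cK$.
\begin{enumerate}
\item[(a)] If $\cK$ generates $\bbZ^2$, then, for every $\varepsilon>0$,
\[\lim_{n\to\infty}\bbP\bigl(|[A(\tau-1)]|\le(1+\varepsilon)\tau\bigr)=1.\]
Moreover, with high probability, every component of $[A(\tau-1)]$ in the Cayley graph has at most $n^\varepsilon$ sites.
\item[(b)] If $\cK$ generates a subgroup of index $g>1$ and $g$ divides $n$, then $|[A(\tau-1)]|\ge(1-1/g)n^2$.
\end{enumerate}
\end{theorem}

Part (b) is immediate, since the cosets do not interact and the last infection affects only one of them. The content lies in (a), where $\cK$ may have any shape, and may lie in a sublattice apart from a single pair $\pm k$.

Suppose that each line through the origin contains at most one pair $\pm k$ from $\cK$. This holds for almost all symmetric sets of a given size in a large box. Then $|\cK|/2$ is the only critical threshold, as every direction is unstable for smaller thresholds and stable for larger ones. So Theorem~\ref{th:main} answers~\cite[Question~2]{HL} in full for generic Cayley graphs of $\bbZ^2$.

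The proof also extends the noise sensitivity theorem of~\cite{BP} on the planar torus from the two-neighbour model to this class.

\begin{corollary}\label{cor:noise}
In the setting of Theorem~\ref{th:main}(a), let $p=p(n)$ be such that $\bbP_p([A]=\bbT)$ is bounded away from $0$ and $1$. Then each site is pivotal for percolation with probability at most $n^{-2+o(1)}$. Consequently, percolation is noise sensitive: if each site is resampled with a fixed positive probability, the events of percolation before and after resampling are asymptotically independent.
\end{corollary}

Our second theorem needs no symmetry, threshold structure or aperiodicity. It includes models with drift, such as the Duarte model.

\begin{theorem}\label{th:giant}
For every critical update family on $\bbZ^2$ there is $c_0>0$ such that
\[\lim_{n\to\infty}\ \sup_{p\in[0,1]}\bbP_p\bigl(0<|\bbT\setminus[A]|\le c_0n^2\bigr)=0.\]
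\end{theorem}

The supremum includes the critical window. Neighbourhoods generating sublattices of large index show that $c_0$ must depend on the family.

\subsection{Limitations}

We do not settle~\cite[Question~2]{HL} in general. Theorem~\ref{th:main} does not treat thresholds below majority, and in particular it does not contain the large neighbourhood case of~\cite{HL}. Theorem~\ref{th:giant} does treat them, but it concerns a deterministic density, and we do not prove its hitting time version. Both theorems are planar. In three dimensions Theorem~\ref{th:giant} would need a further assumption, as one sees by running the two-neighbour model independently in parallel planes.

\section{Outline}

The argument of~\cite{HL} is deterministic at its heart: infection cannot cross a region with few initial infections without filling a long rectangle. We do not know whether this holds for general $\cK$. The difficulty is that long edges can carry infection across a thin healthy set without destroying it. A large cluster might then consist of many solid pieces, separated by such sets, none of which is large enough to keep growing. We do not exclude these configurations deterministically. We show that they are cheap to repair, and deduce that they are unlikely.

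\subsection{Repairing a cluster}

Under~\eqref{eq:maj}, an infection never increases the weighted edge boundary of the infected set. This classical observation has two consequences. First, healthy sites are rare near a typical infected site. Hence a long cluster can be cut along a few segments on which it is solid apart from few defects. Second, if a flat front advances beyond a solid polygon, it must fill the next line completely. Hence solid polygons stay solid as they grow.

We fill the defects on the cuts, let the resulting polygons grow, and spend a bounded number of extra infections whenever two of them meet. In this way $(\log n)^{1-c}$ extra infections produce a solid disc large enough to infect the torus. This is done in Section~\ref{sec:repair}.

\subsection{Removing the extra infections}

A given repair is present in the initial set with probability $n^{-o(1)}$, and a cluster of size $N$ offers about $N$ repairs. This does not by itself produce one, since the useful repairs depend on the configuration. Sprinkling is not available for a hitting time statement either.

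Instead, we explore the cluster, which takes about $N$ queries. A variant of the inequality of O'Donnell and Servedio~\cite{OS} shows that an increasing event decided by $N$ queries admits only $n^{o(1)}\sqrt N$ repairs on average. So a cluster crosses an annulus of radius $R$ without causing percolation with probability at most $n^{o(1)}/\sqrt R$, whatever happens inside the annulus. Boundedly many nested annuli then give a bound strong enough for a union bound over all sites and all times. This is done in Section~\ref{sec:proba}. Decision trees have been used in related ways in percolation~\cite{SS,DRT} and in subcritical bootstrap percolation~\cite{Har}.

Section~\ref{sec:droplets} collects growth lemmas for general critical families, and Section~\ref{sec:giant} proves Theorem~\ref{th:giant}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proba}

\subsection{Preliminaries}

Fix a critical family $\cU$. Constants $c,C>0$ depend only on $\cU$ and may change from line to line, and $n$ is large. We identify subsets of $\bbT$ with periodic subsets of $\bbZ^2$. Distances are Euclidean and $\Lambda_R=\{x\in\bbZ^2:\|x\|\le R\}$.

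We recall some notions from~\cite[Sections~1 and~2]{BDMS}. The \emph{difficulty} $\alpha(u)$ is $0$ if $u$ is unstable and $\infty$ if $u$ is a non-isolated stable direction. An isolated stable direction $u$ is rational, and $\alpha(u)$ is then the least size of a set $Z$ such that $[\bbH_u\cup Z]$ contains infinitely many sites of the line $u^\perp$. The difficulty $\alpha\in\{1,2,\dots\}$ of $\cU$ is the minimum over open semicircles of the largest difficulty in the semicircle. The family is \emph{balanced} if all difficulties in some closed semicircle are at most $\alpha$. The main theorem of~\cite{BDMS} states that
\begin{equation}\label{eq:BDMS}
\log n=\begin{cases}\Theta(\pc^{-\alpha})&\text{if $\cU$ is balanced,}\\ \Theta\bigl(\pc^{-\alpha}\log^2(1/\pc)\bigr)&\text{otherwise.}\end{cases}
\end{equation}
By Friedgut and Kalai~\cite{FK}, an increasing translation invariant event on $\bbT$ with threshold $p$ has a threshold window of width $O(p\log(1/p)/\log n)$. Hence
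\begin{equation}\label{eq:FK}
\bbP_{\pc/2}([A]=\bbT)\to0,\qquad \bbP_{2\pc}([A]=\bbT)\to1.
\end{equation}
All estimates below are uniform in $p\in I=[\pc/3,3\pc]$.

Fix an integer $s\ge10$ bounding the norms of all elements of all rules. From now on, a set of sites is \emph{connected} if any two of its sites are joined within it by steps of length at most $2s$, and components are understood in this sense. A union of closed sets at mutual distances greater than $2s$ is closed, and each component $Q$ of $[A]$ satisfies $Q=[A\cap Q]$. A connected set $Q$ with $Q\subset[A\cap Q]$ is \emph{spanned}. We use a standard form of the Aizenman--Lebowitz lemma (see~\cite{AL,BDMS}): for $a\ge s$,
\begin{equation}\label{eq:AL}
\text{if $[A]$ has a component of diameter $>2a$, then some spanned set has diameter in $(2a,8a]$.}
\end{equation}
Indeed, we may take $A$ finite and add the sites of $A$, and then the later infections, one at a time. All components stay spanned, and one step takes the largest diameter from at most $2a$ to at most $4a+4s$.

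Set $L=\pc^{-1/4}$. A set is \emph{$m$-sparse} if every disc of radius $L$ contains at most $m$ of its sites. By a union bound,
\begin{equation}\label{eq:sparse}
\bbP_p(A\cap\Lambda_R\text{ is not $m$-sparse})\le CR^2(Cp^{1/2})^m.
\end{equation}

Let $\ell=\lceil\log n\rceil^{C_0}$ for a large integer $C_0=C_0(\cU)$. A \emph{seed} is a translate of $\Lambda_\ell$. The next lemma is essentially contained in~\cite{BSU}, and we prove it in Section~\ref{sec:droplets}.

\begin{lemma}\label{lem:seed}
With $\bbP_p$-probability $1-n^{-\omega(1)}$, either $A\subset\bbT$ percolates or $[A]$ contains no seed.
\end{lemma}

For the rest of this section, we consider a majority model whose neighbourhood generates $\bbZ^2$. The following result is proved in Section~\ref{sec:repair}.

\begin{proposition}[Repair]\label{prop:repair}
There are an integer $b$ with $\ell\le b\le(\log n)^C$, a number $\kappa\le(\log n)^{1-c}$ and an event $\cT$, determined by $A\cap\Lambda_b$, with the following properties. First, $\bbP_p(\cT)=1-n^{-\omega(1)}$. Second, if $A\subset\bbZ^2$ belongs to $\cT$ and the origin lies in a component of $[A]$ of diameter greater than $2b$, then there is $P\subset\Lambda_b$ with $|P|\le\kappa$ such that $[A\cup P]$ contains a seed.
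\end{proposition}

Note that $b^\kappa$ and $p^{-\kappa}$ are $n^{o(1)}$. We call a component \emph{large} if its diameter exceeds $2b$. A \emph{source} is a spanned set with diameter in $(2b,8b]$, and a \emph{source site} is a site of a source. The event that $x$ is a source site is increasing and determined by $A\cap(x+\Lambda_{8b})$.

\subsection{Counting triggers}

Let $f$ be an increasing $\{0,1\}$-valued function of a subset $A$ of a finite set. An increasing event $G$ is a \emph{trigger} at $A$ if $f(A)=0$ and $f(A')=1$ for every $A'\in G$ containing $A$. When the events are single sites, the next lemma is essentially the inequality of~\cite{OS}.

\begin{lemma}\label{lem:OS}
Suppose that $f$ is computed by a deterministic algorithm which queries at most $T$ sites. Let $G_1,G_2,\dots$ be finitely many increasing events, determined by disjoint sets $V_1,V_2,\dots$ and each of probability at least $\pi>0$. Then the expected number of $i$ for which $G_i$ is a trigger is at most $\sqrt{T/\pi}$.
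\end{lemma}
\begin{proof}
Set $\zeta_i=\mathbf 1_{G_i}/\bbP_p(G_i)-1$. By the Harris inequality, $\bbP_p(\cdot\mid G_i)$ stochastically dominates $\bbP_p$. A monotone coupling of the two gives
\[\bbP_p(G_i\text{ is a trigger})\le\bbE_p[f\mid G_i]-\bbE_p[f]=\bbE_p[f\zeta_i].\]
Let $\chi_i$ indicate that some site of $V_i$ is queried. Neither $\chi_i$ nor $(1-\chi_i)f$ depends on $A\cap V_i$, so $\bbE_p[f\zeta_i]=\bbE_p[f\chi_i\zeta_i]$. For $i\ne j$, the event that the algorithm enters both $V_i$ and $V_j$, and enters $V_i$ first, does not depend on $A\cap V_j$. Hence the variables $\chi_i\zeta_i$ are orthogonal. By the Cauchy--Schwarz inequality,
\[\sum_i\bbE_p[f\zeta_i]\le\Bigl(\sum_i\bbE_p[\chi_i]\,\bbE_p[\zeta_i^2]\Bigr)^{1/2}\le\sqrt{T/\pi}.\qedhere\]
\end{proof}

\subsection{Exploring a cluster}

A set $E\subset\bbZ^2$ is \emph{complete} for $A$ if it contains every site within distance $3b$ of a large component of $[A\cap E]$.

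\begin{lemma}\label{lem:complete}
If $E$ is complete and contains all source sites, then it contains all large components of $[A]$.
\end{lemma}
\begin{proof}
Let $X\subset E$ be the union of the large components of $[A\cap E]$, and let $A'=A\setminus X$. A source for $A'$ would lie in $E$, and hence in $X$, although it contains a site of $A'$. So $[A']$ has no large component, by~\eqref{eq:AL}. If a component $Q$ of $[A']$ were within distance $2s$ of $X$, we would have $Q\subset E$. Then $Q\subset[A\cap E]$, so $Q\subset X$, which is again impossible. Thus $[A']$ is at distance greater than $2s$ from $X$, and $[A]=X\cup[A']$.
\end{proof}

For $R>0$, start from $E^0=\Lambda_R$. Obtain $E^{i+1}$ by adding to $E^i$ all sites of $\Lambda_{2R}$ within distance $3b$ of a large component of $[A\cap E^i]$. The limit $E_R=E_R(A)$ is increasing in $A$. If $E_R\subset\Lambda_{2R-10b}$, then the large components of $[A\cap E_R]$ cannot leave $\Lambda_{2R-10b}$, so $E_R$ is complete. Let $F_R$ be the event that
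\[E_R\not\subset\Lambda_{2R-10b},\qquad [A\cap\Lambda_{2R}]\text{ contains no seed},\qquad A-x\in\cT\text{ for all }x\in\Lambda_{2R-b}.\]
It is determined by $A\cap\Lambda_{2R}$.

\begin{lemma}\label{lem:annulus}
For $b^2\le R\le n/5$, we have $\bbP_p(F_R\mid A\cap\Lambda_R)\le n^{o(1)}R^{-1/2}$, uniformly in $A\cap\Lambda_R$.
\end{lemma}
\begin{proof}
Fix $A\cap\Lambda_R$ and set $T=|E_R\setminus\Lambda_R|$. Let $V$ be the set of sites $x$ in large components of $[A\cap E_R]$ such that $R+b<\|x\|<2R-b$. By construction, each site of $E_R$ is joined to $\Lambda_R$ by steps of length at most $3b$ through large components of $[A\cap E_R]$. On $F_R$ this gives $T\ge|V|\ge R/(4b)$. Every site of $E_R$ with $R+4b<\|x\|<2R-4b$ is within distance $3b$ of $V$. Hence, on $F_R$,
\[T\le Cb^2|V|+CbR\le Cb^2|V|.\]

Let $f_N(A)=1$ if $T>2N$ or $[A\cap E_R]$ contains a seed, and $f_N(A)=0$ otherwise. This function is increasing. It is computed with at most $2N$ queries outside $\Lambda_R$, by constructing the sets $E^i$ and stopping if $|E^i\setminus\Lambda_R|$ exceeds $2N$.

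Suppose that $F_R$ holds and $N<T\le2N$, so that $f_N(A)=0$. For $x\in V$ we have $x+\Lambda_b\subset E_R\setminus\Lambda_R$. Proposition~\ref{prop:repair}, applied to $(A\cap E_R)-x$, gives a non-empty $P\subset x+\Lambda_b$ with $|P|\le\kappa$ such that $[(A\cap E_R)\cup P]$ contains a seed. Since $E_R$ is increasing, the event $\{P\subset A\}$ is a trigger for $f_N$. Each set $P$ arises from at most $Cb^2$ sites $x$, so there are at least $cN/b^4$ such triggers.

On the other hand, the sets of size at most $\kappa$ and diameter at most $2b$ fall into $(Cb^2)^{\kappa+1}=n^{o(1)}$ classes modulo translations by $3b\bbZ^2$. Distinct sets in one class are disjoint. Applying Lemma~\ref{lem:OS} to each class, we obtain
\[cNb^{-4}\,\bbP_p(F_R,\ N<T\le2N\mid A\cap\Lambda_R)\le n^{o(1)}\sqrt{2Np^{-\kappa}}.\]
The lemma follows by summing over the powers of two $N\ge R/(8b)$.
\end{proof}

\subsection{The proof}

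Fix $\delta\in(0,1/100)$, and set $J=\lceil50/\delta\rceil$ and $R_j=2^jn^\delta$. Call $A\subset\bbT$ \emph{regular} if it satisfies the conclusion of Lemma~\ref{lem:seed}, all its translates lie in $\cT$, and none of its translates lies in $\bigcap_{j=0}^{J-1}F_{R_j}$. Successive applications of Lemma~\ref{lem:annulus} bound the probability of this intersection by $n^{-25+o(1)}$. Therefore
\begin{equation}\label{eq:regular}
\bbP_p(A\text{ is not regular})\le n^{-20}.
\end{equation}
Call $A$ \emph{separated} if no two source sites are at a distance in $(16b,10R_J]$. This is a decreasing event. Let $q(p)$ be the probability that the origin is a source site. By independence,
\begin{equation}\label{eq:separated}
\bbP_p(A\text{ is not separated})=O\bigl(n^{2+2\delta}q(p)^2\bigr),
\end{equation}
where implicit constants may depend on $\delta$.

\begin{claim}\label{cl:confined}
Suppose that $A$ is regular and separated and does not percolate. Then some complete set $E$ contains all source sites and is covered by discs of radius $R_J$, centred at source sites at mutual distances greater than $10R_J$.
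\end{claim}
\begin{proof}
Choose a maximal family of source sites at mutual distances greater than $10R_J$. Every source site is within distance $16b<R_0$ of a chosen one. For each chosen $x$, we have $A-x\notin F_{R_j}$ for some $j<J$. Since $A$ is regular and $[A]$ contains no seed, it is the first condition in $F_{R_j}$ that fails. Thus $E_x=x+E_{R_j}(A-x)$ is complete. The closure of $A\cap E_x$ lies within distance $2b$ of $E_x$, so these closures do not interact, and $E=\bigcup_xE_x$ is complete.
\end{proof}

\begin{claim}\label{cl:rare}
If $p\in I$ and $q(p)\ge n^{-2+\delta}$, then $\bbP_p([A]=\bbT)=1-o(1)$.
\end{claim}
\begin{proof}
With probability at least $q(p)/2$, the origin is a source site and $\cT$ holds. Then Proposition~\ref{prop:repair} applies to $A\cap\Lambda_{8b}$. There are $n^{o(1)}$ possible sets $P$, so for one of them $[(A\cap\Lambda_{8b})\cup P]$ contains a seed with probability at least $n^{-2+\delta-o(1)}$. By the Harris inequality and $p^\kappa=n^{-o(1)}$, the same bound holds for $[A\cap\Lambda_{8b}]$. The torus contains $n^{2-o(1)}$ disjoint translates of $\Lambda_{8b}$, and we conclude by Lemma~\ref{lem:seed}.
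\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $p^*$ be the largest $p\le2\pc$ with $q(p)\le n^{-2+\delta}$. By~\eqref{eq:FK}, Claim~\ref{cl:rare} and the continuity of $q$, we have $p^*\ge\pc/2$ and $\bbP_{p^*}([A]=\bbT)\to1$. Let $A^*=A(M)$, where $M$ is an independent binomial variable with parameters $n^2$ and $p^*$. Then $A^*$ has law $\bbP_{p^*}$, so $A(\tau-1)\subset A^*$ with high probability. By~\eqref{eq:separated} and Markov's inequality, with high probability $A^*$ is separated and has at most $n^{2\delta}$ source sites in $\bbT$. Both properties pass to $A(\tau-1)$.

The law of $A(t)$ is $\bbP_{t/n^2}$ conditioned on an event of probability at least $1/(n^2+1)$. By~\eqref{eq:regular}, with high probability $A(t)$ is regular for all $t$ with $t/n^2\in I$. By~\eqref{eq:FK}, with high probability this includes $t=\tau-1$. Claim~\ref{cl:confined} and Lemma~\ref{lem:complete} now show that the large components of $[A(\tau-1)]$ contain $O(n^{4\delta})$ sites of $\bbT$ in total. Every other component has at most $Cb^2$ sites. As $\delta$ is arbitrary, this proves the second assertion.

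It remains to count the sites $x\notin A(\tau-1)$ in components which are not large. Choose $m$ so that the bound~\eqref{eq:sparse} with $R=2b$ is at most $\pc^2$. If $A^*\cap(x+\Lambda_{2b})$ is $m$-sparse, then the component of $x$ has diameter at most $C$, by Lemma~\ref{lem:few} below. It contains at least two sites of $A^*$, since a single site is closed. The expected number of $x\in\bbT$ for which $A^*\cap(x+\Lambda_{2b})$ is not $m$-sparse, or has two sites within distance $C$ of $x$, is $O(\pc^2n^2)$. Since $\tau\ge\pc n^2/3$ with high probability, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
By~\eqref{eq:FK} and Claim~\ref{cl:rare}, we have $p\in I$ and $q(p)\le n^{-2+\delta}$ for large $n$. Let $A^-$ and $A^+$ be obtained by removing and adding the origin of $\bbT$. Their laws have density at most $1/p$ with respect to $\bbP_p$. Suppose that $A^-$ is regular and separated and does not percolate, and that $A^+$ has no source site within distance $R_J$ of the origin. Then $A^-$ and $A^+$ have the same sources, and they agree on the set $E$ which Claim~\ref{cl:confined} gives for $A^-$. By Lemma~\ref{lem:complete}, $A^+$ does not percolate. Hence the origin is pivotal with probability $O(n^{-2+4\delta}/p)$.

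So the sum $\Sigma$ of the squared pivotality probabilities is at most $n^{-2+o(1)}$. By the theorem of Keller and Kindler~\cite{KK}, in the form quoted in~\cite[Section~2]{BP}, the covariance under resampling with probability $\varepsilon$ is at most $C\Sigma^{c\varepsilon/\log(1/p)}$. This tends to $0$ by~\eqref{eq:BDMS}.
\end{proof}

\section{Growing droplets}\label{sec:droplets}

In this section $\cU$ is any critical family. Lemmas~\ref{lem:run} and~\ref{lem:help} are versions of the quasi-stability and voracity lemmas of~\cite{BSU,BDMS}, phrased in terms of extensions as in~\cite{HL}. We prove them in the form we need.

Represent rational directions by primitive integer vectors. Let $\cQ$ be a finite set of them in which consecutive elements make an angle less than $\pi$. Given \emph{radii} $l\in\bbZ^\cQ$, set
\[D(l)=\{x\in\bbR^2:\ip xu\le l_u\text{ for all }u\in\cQ\}.\]
The lines of the two directions adjacent to $u$ cut out a segment on the line of $u$. Its signed length is a linear function of the three radii, with positive coefficients on the two adjacent ones. We call $D(l)$ a \emph{$\lambda$-droplet} if all these lengths are at least $\lambda>0$, in which case the segments are its sides. When discussing infection, we identify a polygon with its lattice points.

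The \emph{$u$-extension} of a droplet is obtained by increasing $l_u$ by one. Its new sites are exactly those on its $u$-side, and no other side gets shorter. We write $D\vee D'$ for the polygon whose radii are the maxima of those of $D$ and $D'$. By the signs of the coefficients, it is a $\lambda$-droplet whenever $D$ and $D'$ are.

Call $u\in\cQ$ \emph{free} if every direction strictly between $u$ and an adjacent element of $\cQ$ is unstable and is orthogonal to no element of any rule. Then, for each $v\in\cQ$ adjacent to $u$, there is a rule $U$ with
\begin{equation}\label{eq:rule}
\ip ku\le0\quad\text{and}\quad\ip kv\le0\qquad\text{for all }k\in U.
\end{equation}
A \emph{$u$-segment} is a set of consecutive sites on a line normal to $u$, and a \emph{run} is a segment of $W$ sites. We fix a large constant $W$ and then a large constant $\lambda_0$, valid for the three sets $\cQ$ used in this paper. In particular, each side of a $\lambda_0$-droplet contains a run.

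\begin{lemma}\label{lem:run}
Let $u$ be free, and suppose that $D$ and its $u$-extension $D'$ are $\lambda_0$-droplets. If $S$ is a run in the $u$-side of $D'$, then $D'\subset[D\cup S]$.
\end{lemma}
\begin{proof}
We infect the side one site at a time, moving from $S$ towards an adjacent side with normal $v$. The next site $x$ is at distance more than $s$ from the line of the other adjacent side, since $W$ is large. It is also at distance more than $s$ from the lines of all non-adjacent sides, since $\lambda_0$ is large. Hence $x+U\subset D'$ for the rule in~\eqref{eq:rule}. The sites of $x+U$ outside $D$ are among the $s$ sites preceding $x$ on the side, which are already infected.
\end{proof}

\begin{lemma}\label{lem:help}
Let $u$ be free with $\alpha(u)\le\alpha$. For each $u$-segment $\Delta$ with $|\Delta|\ge C$ there is an increasing event $G_u(\Delta)$, determined by the sites within distance $C$ of $\Delta$, such that
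\[\bbP_p(G_u(\Delta))\ge\bigl(1-e^{-cp^\alpha|\Delta|}\bigr)^C\]
and the following holds. If $D,D'$ are as in Lemma~\ref{lem:run}, $\Delta$ lies in the $u$-side of $D'$ and $A\in G_u(\Delta)$, then $D'\subset[D\cup A]$.
\end{lemma}
\begin{proof}
We may assume that $\Delta\subset u^\perp$. As in the previous proof, $D$ contains all sites of $\bbH_u$ within distance $s$ of the line $u^\perp$ which lie along $\Delta$, except possibly within a bounded distance of its ends. If $u$ is unstable, $D$ therefore infects a run of $\Delta$ by itself.

Otherwise, take $Z$ with $|Z|\le\alpha$ and a primitive vector $e\in u^\perp$ such that $X=[\bbH_u\cup Z]\setminus\bbH_u$ contains infinitely many positive multiples of $e$. As $u$ is stable, $X$ lies in a strip along $u^\perp$. Cut the strip into cells which are consecutive translates of each other by $se$. For a cell beyond $Z$, the part of $X$ past the cell is generated by $\bbH_u$ and the part of $X$ in the cell. Since there are finitely many patterns in a cell, $X$ is eventually periodic in direction $e$, say with period $te$. One period of $X$ is then a finite set $F$ which meets $u^\perp$ and satisfies
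\[F\subset[\bbH_u\cup Z],\qquad F+te\subset[\bbH_u\cup F].\]
Both inclusions use only finitely many sites of $\bbH_u$, all within distance $s$ of $u^\perp$.

Consequently, if $x$ is in the second quarter of $\Delta$, then $D\cup(x+Z)$ infects a whole residue class modulo $te$ in the third quarter, apart from boundedly many sites. Let $G_u(\Delta)$ be the event that each residue class has a site $x$ in the second quarter with $x+Z\subset A$. On this event a run is infected and Lemma~\ref{lem:run} applies. Each class offers $c|\Delta|$ disjoint translates of $Z$, so the bound follows from the Harris inequality.
\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that all directions in $\cQ$ are free. There is $\lambda_1\ge\lambda_0$ such that any $\lambda_1$-droplets $D_0,D_1,D_2$ with $D_0\subset D_1\cap D_2$ satisfy $D_1\vee D_2\subset[D_1\cup D_2]$.
\end{lemma}
\begin{proof}
Move from the radii of $D_0$ to those of $D_2$ by unit increments, keeping each coordinate within one of the linear interpolation. For large $\lambda_1$, this gives a sequence of $\lambda_0$-droplets $D^{(i)}\subset D_2$, each an extension of the previous one. Then $D_1\vee D^{(i+1)}$ either equals $D_1\vee D^{(i)}$ or is its $u$-extension for some $u$. In the second case, its $u$-side contains the $u$-side of $D^{(i+1)}$, which is infected. We conclude by Lemma~\ref{lem:run} and induction.
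\end{proof}

Fix an open semicircle on which all difficulties are at most $\alpha$. We may take its endpoints $\pm u^*$ rational. Indeed, stability is locally constant near irrational directions, so irrational endpoints have unstable neighbourhoods and can be moved. The \emph{height} of a set is its extent in direction $u^*$, and its \emph{width} is its extent in the orthogonal direction.

Let $v^*$ be the midpoint of the semicircle. Let $\cQ_1$ consist of $\pm u^*$, $\pm v^*$ and the directions in the semicircle which are orthogonal to an element of a rule. The directions of $\cQ_1$ in the open semicircle are free, and we call them \emph{front} directions. Set $\ell_1=\lceil\pc^{-W}\log^2n\rceil$. We take $C_0$ so large that $\ell\ge\ell_1^2$ and $\ell\ge\pc^{-\alpha-1}$. A given segment of $\ell_1$ sites contains a run of sites of $A$ with probability $1-n^{-\omega(1)}$. We record two ways of growing.

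\emph{Forward growth.} The front sides of a droplet of large height $h$ have total length between $h$ and $Ch$. Extending the longest front side repeatedly preserves the height and the property of being a $\lambda_0$-droplet. The droplets obtained exhaust a half-infinite strip in direction $v^*$.

\emph{Upward growth.} Apply~\eqref{eq:rule} to $u^*$ and the front direction adjacent to it. The elements of this rule on the line normal to $u^*$ all point the same way, and the others lie below that line. So a run on a horizontal line spreads in one direction for as long as the strip of height $s$ below it is infected.

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
With probability $1-n^{-\omega(1)}$, for all $u\in\cQ_1$, every $u$-segment of $\ell_1$ sites contains a run of sites of $A$. A seed contains a $\lambda_0$-droplet of height at least $c\ell$. By Lemma~\ref{lem:run}, forward growth infects a half-infinite strip, and by periodicity the whole strip. Upward growth and periodicity then infect the lines above the strip one by one, and hence all of $\bbT$.
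\end{proof}

\section{Repairing long clusters}\label{sec:repair}

We now prove Proposition~\ref{prop:repair}. Consider a majority model with $\cK$ generating $\bbZ^2$, and normalise the weights so that $\sum_k\mu(k)=2$. We use droplets with $\cQ=\cS$, the set of stable directions, all of which are free. The lattice points of any convex polygon with normals in $\cS$ form a closed set. In this section, constants may also depend on the sparsity parameter $m$, which will be fixed in terms of the model at the end. Recall that $L\to\infty$.

Fix a convex polygon $\Omega$ which contains the unit disc and has exactly one side for each normal in $\cS$. A droplet whose sides are at least as long as the corresponding sides of $t\Omega$ has $t\Omega$ as a Minkowski summand, so it is a union of translates of $t\Omega$. Rounding the radii of these translates down, we see that, for a large constant $\lambda_2$,
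\begin{equation}\label{eq:small}
\begin{gathered}\text{each point of a $\lambda_2$-droplet $D$ is within distance $C$}\\ \text{of a $\lambda_1$-droplet $D_0\subset D$ of diameter at most $C$.}\end{gathered}
\end{equation}
Fix a $\lambda_2$-droplet $B\supset\Lambda_{2s}$. As $\lambda_2$ is large, $B\cap(y+B)$ is a $\lambda_1$-droplet for every $y\in\Lambda_{2s}$.

\begin{lemma}\label{lem:few}
For every $m\ge0$ there is $\rho_m\ge s$ with the following properties. If $D$ is a site or a convex polygon with normals in $\cS$, and $|F|\le m$, then each component of $[D\cup F]$ meeting $D$ lies within distance $\rho_m$ of $D$. If $A$ is $m$-sparse and $L\ge8\rho_m$, then each component of $[A]$ has diameter at most $2\rho_m$.
\end{lemma}
\begin{proof}
We prove the first assertion by induction, with $\rho_0=s$. By the case $m-1$, the closure of at most $m$ sites lies within distance $\rho_{m-1}$ of them. Let $t=\rho_{m-1}+3s$. For some $j\in\{0,\dots,m\}$, no site of $F$ lies in $(D+(j+1)t\Omega)\setminus(D+jt\Omega)$. The closed set $D+jt\Omega$ is then at distance greater than $2s$ from the closure of the sites of $F$ outside it. So $\rho_m=mt\diam\Omega$ works. The second assertion follows from the first and~\eqref{eq:AL} with $a=\rho_m$.
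\end{proof}

\subsection{Flat fronts fill lines}

A \emph{stage} of the process started from $A$ is either $[A]$ or a set obtained from $A$ by finitely many legal infections, performed one at a time. For sets $S,S'$, let $\mu(S,S')$ be the sum of $\mu(k)$ over the pairs $x\in S$, $k\in\cK$ with $x+k\in S'$. The following is a local form of the folklore perimeter argument.

\begin{lemma}\label{lem:perimeter}
If $Y$ is a stage and $S\subset Y$ is finite, then $\mu(S,\bbZ^2\setminus Y)\le\mu(S,Y\setminus S)+2|S\cap A|$.
\end{lemma}
\begin{proof}
Each site of $S\setminus A$ sends weight at least $1$ to sites infected strictly before it. An edge inside $S$ is counted in this way at most once, so $\frac12\mu(S,S)+\mu(S,Y\setminus S)\ge|S\setminus A|$. Combine this with $\mu(S,S)+\mu(S,Y\setminus S)+\mu(S,\bbZ^2\setminus Y)=2|S|$.
\end{proof}

Fix $u\in\cS$ and let $\cK_u=\{k\in\cK:\ip ku\le0\}$. We claim that there is a constant $j_0\ge3s$ such that
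\begin{equation}\label{eq:semigroup}
\text{every $x\in\bbZ^2$ with $\ip xu\le-j_0$ is a sum of elements of $\cK_u$.}
\end{equation}
To see this, take $k_0\in\cK\cap u^\perp$ and let $k^*$ be the sum of all $k\in\cK$ with $\ip ku<0$. The lattice $\bbZ k_0+\bbZ k^*$ has finitely many cosets. Since $\cK$ generates $\bbZ^2$, each of them contains an integer combination of $\cK_u$. Adding a multiple of $k^*$, and using that $\cK\cap u^\perp$ is symmetric, we can make the coefficients non-negative. Every $x$ is one of these representatives plus $ik_0+jk^*$, and $j\ge0$ when $\ip xu$ is sufficiently negative.

In the next lemma, $\eta(x)=\ip xu-l$ for some $l\in\bbZ$, and $\xi$ is a Euclidean coordinate along $u^\perp$.

\begin{lemma}\label{lem:flat}
For every $h$ there is $N_0$ such that the following holds for $N\ge N_0$. Let $\Pi=\{1\le\eta\le h,\ 0\le\xi\le N\}$, and let $Y$ be a stage of a process with no initial infection in $\Pi$. Suppose that
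\begin{itemize}
\item every site of $Y$ within distance $s$ of $\Pi$ has $\eta\le h$;
\item $Y\cap\{j_0<\eta\le h\}$ contains a connected set meeting both $\{\xi\le0\}$ and $\{\xi\ge N\}$.
\end{itemize}
Then $Y\cap\Pi$ contains a run on the line $\eta=1$.
\end{lemma}
\begin{proof}
Let $S=Y\cap\Pi$. For $k\in\cK$, set
\[a_k=|\{x\in S:x+k\notin S\}|,\qquad d_k=|\{x\in S:x+k\notin Y\}|.\]
Then $a_k=a_{-k}$, and Lemma~\ref{lem:perimeter} reads $\sum_k\mu(k)(2d_k-a_k)\le0$. If $\ip ku\ge0$, a step by $k$ from $S$ to $Y\setminus S$ must cross a lateral end of $\Pi$, so $d_k\ge a_k-Ch$. For such $k$,
\[(2d_k-a_k)+(2d_{-k}-a_{-k})\ge2d_{-k}-Ch.\]
When $\ip ku=0$, this holds for both signs of $k$. Summing over the pairs $\pm k$, we obtain
\[\sum_{k\in\cK_u}d_k\le Ch.\]
This bound does not depend on $N$. So for large $N$ there is an arbitrarily long interval of values of $\xi$ over which $x\in S$ implies $x+\cK_u\subset Y$. Choose $y\in S$ with $\eta(y)>j_0$ near the middle of this interval, and a run on the line $\eta=1$ closest to $y$. By~\eqref{eq:semigroup}, each site of the run is reached from $y$ by steps in $\cK_u$, whose number is bounded in terms of $h$. Along these steps $\eta$ stays in $[1,h]$ and $\xi$ stays in the interval. Hence the run lies in $Y$.
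\end{proof}

\subsection{Droplets stay solid}

Call a $\lambda_2$-droplet $D$ \emph{maximal} for $A$ if none of its extensions is a $\lambda_2$-droplet contained in $[D\cup A]$.

\begin{lemma}\label{lem:solid}
There is a constant $\rho=\rho(m)$ such that the following holds for large $L$. If $A$ is finite and $m$-sparse and $D$ is maximal for $A$, then the component of $[D\cup A]$ containing $D$ lies within distance $\rho$ of $D$.
\end{lemma}
\begin{proof}
Let $D^+=D+j_0\Omega$, $\rho'=\rho_m+j_0\diam\Omega$ and $h=\rho'\max_{u\in\cS}\|u\|$. Choose a constant $N$ large in terms of $h$ and $\lambda_2$, and then a constant $M$ large in terms of $N$ and $m$. It suffices to show that all components of $[D\cup A]\setminus D^+$ have diameter less than $M$.

Suppose not. Infect sites one at a time starting from $D\cup A$, and let $Y$ be the first stage at which $Y\setminus D^+$ has a component $Q$ of diameter at least $M$. By sparsity this is not the initial stage, so all components of $Y\setminus D^+$ have diameter at most $4M$. Each such component $Q'$ satisfies $Q'\subset[D^+\cup(A\cap Q')]$ and $|A\cap Q'|\le m$. By Lemma~\ref{lem:few}, either $Q'$ lies within distance $\rho'$ of $D$, or it has diameter at most $2\rho_m$ and lies within distance $2\rho_m$ of $A$. In particular, $Q$ lies within distance $\rho'$ of $D$.

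At most $m+|\cS|$ sites of $A$ and vertices of $D$ are within distance $10N$ of $Q$. As $Q$ is connected and $M$ is large, some $y\in Q$ is at distance at least $10N$ from all of them. The point of $D$ closest to $y$ lies on some $u$-side, at distance at least $9N$ from its ends. Put $\eta(x)=\ip xu-l_u$, where $l_u$ is the radius of $D$. Within distance $5N$ of $y$, a site with $\eta\ge1$ is at distance $\eta/\|u\|$ from $D$. Hence all sites of $Y$ in this range have $\eta\le h$.

Follow $Q$ from $y$ until it reaches distance $3N$ from $y$. This path stays at distance greater than $j_0\ge3s$ from $D$, so $j_0<\eta\le h$ along it. It therefore moves by more than $N$ in the direction of the side. Lemma~\ref{lem:flat} gives an infected run in the $u$-side of the $u$-extension of $D$. This extension is a $\lambda_2$-droplet, because the $u$-side of $D$ has length at least $18N$. By Lemma~\ref{lem:run}, this contradicts maximality.
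\end{proof}

\begin{lemma}\label{lem:forward}
Let $A\subset\Lambda_R$ be $m$-sparse and let $D_1,\dots,D_k\subset\Lambda_R$ be $\lambda_2$-droplets with union $S$. There is $P\subset\Lambda_{C(R+k)}$ with $|P|\le Ck$ and the following property. Every connected subset of $[A\cup S]$ of diameter greater than $2\rho_m$ lies within distance $\rho$ of a $\lambda_2$-droplet contained in $[A\cup S\cup P]\cap\Lambda_{C(R+k)}$.
\end{lemma}
\begin{proof}
Start with the given droplets and $P=\varnothing$, and perform the following operations for as long as possible.
\begin{itemize}
\item If a droplet $D$ is not maximal for $A$, replace it by an extension witnessing this.
\item If droplets $D,D'$ are within distance $2\rho+2s$, use~\eqref{eq:small} to find a $\lambda_2$-droplet $D''$ of diameter at most $C$ which shares a $\lambda_1$-droplet with each of them. Add the sites of $D''$ to $P$, and replace $D,D'$ by $D\vee D''\vee D'$.
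\end{itemize}
By Lemma~\ref{lem:merge}, all droplets lie in $[A\cup S\cup P]$. The second operation is performed fewer than $k$ times. Everything stays inside a closed set $t\Omega$, where $t$ starts at $R$ and increases by at most $C$ at each merge. So the procedure terminates, and $P$ and the droplets satisfy the stated bounds.

For each final droplet $D$, take the component of $[D\cup A]$ containing it. By Lemma~\ref{lem:solid}, these closed sets lie within distance $\rho$ of their droplets, so they are at mutual distances greater than $2s$. Each component of $[A]$ either lies in one of them or is at distance greater than $2s$ from all of them. Hence their union with $[A]$ is closed and contains $[A\cup S]$. The components of $[A]$ have diameter at most $2\rho_m$, and the lemma follows.
\end{proof}

\subsection{Cutting a cluster}

Set
\[H=\pc^{-\alpha-1/8},\qquad\ell'=C_1\ell,\qquad b_0=\ell^2,\]
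where $C_1$ is a large constant. Note that $L=o(H)$ and $H=o(\ell)$. A droplet of height about $H$, or of width about $\ell'$, will be able to grow into a seed. We can only afford to repair cuts of total length $O(H)$, which is far less than $\ell'$. The next lemma finds a part of the cluster that such cuts isolate.

\begin{lemma}\label{lem:cut}
Suppose that $A\cap\Lambda_{b_0}$ is $m$-sparse and that the origin lies in a component of $X=[A]$ which is not contained in $\Lambda_{b_0}$. Then there are a connected set $Q$, a set $P_0$ and $\lambda_2$-droplets $D_1,\dots,D_k\subset[A\cup P_0]$, all in $\Lambda_{C\ell}$, such that $|P_0|+k\le CH/L$, the set $Q$ has height at least $H$ or width at least $\ell'$, and
\[Q\subset\bigl[(A\cap\Lambda_{C\ell})\cup D_1\cup\dots\cup D_k\bigr].\]
\end{lemma}
\begin{proof}
\emph{Good cuts.} Call $x\in X$ a \emph{defect} if $x+B\not\subset X$. Since $\cK$ generates $\bbZ^2$, each defect is within distance $C$ of an edge of the Cayley graph leaving $X$. Apply Lemma~\ref{lem:perimeter} to the part of $X$ in a disc of radius $2L$. By sparsity, it shows that each disc of radius $L$ centred in $\Lambda_{b_0/2}$ contains at most $CL$ defects.

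A \emph{cut} is the set of sites in a horizontal or vertical rectangle of thickness $2s$ and length between $H$ and $200H$. Cuts are connected. A horizontal or vertical rectangle in $\Lambda_{b_0/4}$ of thickness $L$ and such a length contains at most $CH$ defects, and contains $cL$ disjoint cuts of the same length. One of them has at most $CH/L$ defects, and we call such a cut \emph{good}.

\emph{Choice of $Q$.} A \emph{piece} is a connected subset of $X$ of height at most $2H$ and width at most $2\ell'$, which has height at least $H$ or width at least $\ell'$. Start from a piece containing the origin. As long as the current piece has width $w>100H$ and meets a piece of width at most $w/2$, pass to that piece. The widths decrease geometrically, so we stop at a piece $Q\subset\Lambda_{C\ell}$. Let $w$ be its width. We claim that there is a union $\Gamma$ of at most ten good cuts such that
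\begin{equation}\label{eq:cut}
Q\subset[(A\cap\Lambda_{C\ell})\cup(X\cap\Gamma)].
\end{equation}

If $w\le100H$, surround $Q$ by a frame of four good cuts. No edge jumps over the frame, so~\eqref{eq:cut} holds.

If $w>100H$, choose vertical good cuts extending $2H$ above and below $Q$. Place the first to the left of $Q$, the last to its right, and consecutive ones at distance at most $w/2$. Consider the part of $X$ in the infinite vertical strip between two consecutive cuts, and let $Y$ be a component of it which meets $Q$. Then $Y$ has height less than $H$. Otherwise, growing a connected subset of $Y$ from a site of $Q$ would give a piece of width at most $w/2$. So each site of $X$ within distance $s$ of $Y$ lies in $Y$ or in one of the two cuts. Hence $Y\subset[(A\cap Y)\cup(X\cap\Gamma)]$, which gives~\eqref{eq:cut}.

\emph{Filling the defects.} Let $P_0$ be the union of $x+B$ over the defects $x\in\Gamma$. Then $|P_0|\le CH/L$, and $x+B\subset[A\cup P_0]$ for all $x\in X\cap\Gamma$. Let $S$ be a component of the intersection of $X$ with one cut. Adding its sites one at a time, in a connected order, and applying Lemma~\ref{lem:merge}, we see that the $\lambda_2$-droplet $\bigvee_{x\in S}(x+B)$ lies in $[A\cup P_0]$. These droplets cover $X\cap\Gamma$. Since $B\supset\Lambda_{2s}$, each $S$ is either a whole cut or contains a defect. So there are at most $CH/L$ droplets.
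\end{proof}

\subsection{Proof of Proposition~\ref{prop:repair}}

By symmetry, $\alpha(u)\le\alpha$ for all $u\in\cS\setminus\{\pm u^*\}$. Let $\cG$ be the event that
\begin{enumerate}
\item[(i)] $A\cap\Lambda_{b_0}$ is $m$-sparse;
\item[(ii)] $G_u(\Delta)$ holds for all $u\in\cS\setminus\{\pm u^*\}$ and all $u$-segments $\Delta\subset\Lambda_{b_0/2}$ of $\lceil\pc^{-\alpha-1/16}\rceil$ sites;
\item[(iii)] for all $u\in\cS$, every $u$-segment of $\ell_1$ sites in $\Lambda_{b_0/2}$ contains a run of sites of $A$.
\end{enumerate}
It is determined by $A\cap\Lambda_{b_0}$. Set $b=b_0\lceil\log n\rceil^3$. By~\eqref{eq:sparse} and Lemma~\ref{lem:help}, we can fix $m$ so that $\cG$ fails with probability at most $b^{-3}$.

Suppose that $\cG$ holds and that the origin lies in a component of $[A]$ which leaves $\Lambda_{b_0}$. Apply Lemma~\ref{lem:cut}, and then Lemma~\ref{lem:forward} to $A\cap\Lambda_{C\ell}$ and the droplets obtained. This gives $P\subset\Lambda_{C\ell}$ with $|P|\le CH/L$, and a $\lambda_2$-droplet in $[A\cup P]\cap\Lambda_{C\ell}$ of height at least $H/2$ or width at least $\ell'/2$.

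If its diameter is less than $\ell'/2$, its height is at least $H/2$. It then has a side of length at least $H/(2|\cS|)$ whose normal is not $\pm u^*$. By (ii), we can extend such sides repeatedly until the diameter reaches $\ell'/2$. Now some $u$-side has length at least $\ell'/(2|\cS|)$. Each extension moves its endpoints by a bounded distance. As $C_1$ is large, (iii) and Lemma~\ref{lem:run} let us extend this side $\lceil3\ell\|u\|\rceil$ times, and the trapezoid it sweeps out contains a seed. All of this takes place in $\Lambda_{C\ell}\subset\Lambda_{b_0/2}$. So $[A\cup P]$ contains a seed.

Finally, let $\cT$ be the event that there are no $\lceil\log^2n\rceil$ sites $x\in\Lambda_{b/2}$ with disjoint discs $x+\Lambda_{b_0}$ and $A-x\notin\cG$. It fails with probability at most $(Cb^2\cdot b^{-3})^{\log^2n}=n^{-\omega(1)}$. A component of diameter greater than $2b$ containing the origin leaves $\Lambda_b$, so it contains $c\log^3n$ sites of $\Lambda_{b/2}$ with disjoint discs. On $\cT$, the above argument applies at one of them. By~\eqref{eq:BDMS}, we may take
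\[\kappa=CH/L=C\pc^{-\alpha+1/8}\le(\log n)^{1-c}.\]
This proves Proposition~\ref{prop:repair}, and with it Theorem~\ref{th:main}.\qed

\section{General critical models}\label{sec:giant}

We turn to Theorem~\ref{th:giant}, so $\cU$ is again an arbitrary critical family. By~\eqref{eq:BDMS}, the growth mechanisms of~\cite{BDMS} create a seed at a given place with probability $n^{-O(1)}$. If the closure has density close to one, it already supplies most of what they need, and the rest is cheap.

\begin{lemma}\label{lem:tests}
There is $\gamma>0$ such that, for $p\in I$, one can find sets $T_1,\dots,T_N$ of at most $W$ sites and increasing events $G_0,G_1,\dots,G_N$, determined by $A\cap\Lambda_{2\ell^3}$, with the following properties.
\begin{enumerate}
\item[(a)] If $G_0$ holds and, for each $i\ge1$, either $T_i\subset[A]$ or $G_i$ holds, then $[A]$ contains a seed.
\item[(b)] There are at most $n^{1/4}$ sets $J\subset\{1,\dots,N\}$ with $|J|\le\gamma N$. For each of them, the event $G_J=G_0\cap\bigcap_{i\in J}G_i$ has probability at least $n^{-1/4}$.
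\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Balanced families.} Take a closed semicircle on which all difficulties are at most $\alpha$. Its endpoints are unstable or isolated stable directions, so the same bound holds on a slightly longer arc with rational endpoints $u',u''$. Let $\cQ_2$ consist of $u'$, $u''$, a rational direction near the middle of the arc, and the directions in the arc orthogonal to an element of a rule. All of them except possibly $u'$ and $u''$ are free.

Choose a $1$-droplet $D(l)$ with $l_{u'}=l_{u''}=0$. The origin is a vertex of it, so all radii are non-negative. One passes from $D(tl)$ to $D((t+1)l)$ by boundedly many extensions in free directions. Starting from a large constant $t$, we get $\lambda_0$-droplets $D_0\subset D_1\subset\cdots$, where $D_i$ is the $u_i$-extension of $D_{i-1}$ and its new side $\Delta_i$ has at least $\max(C,ci)$ sites. For $i\ge C\ell$, the droplet $D_i$ contains a seed.

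Let $N=\lfloor Kp^{-\alpha}\rfloor$ for a constant $K$. For $1\le i\le N$, let $T_i$ be a run in $\Delta_i$ and let $G_i=G_{u_i}(\Delta_i)$. Let $G_0$ be the event that $D_0\subset A$ and that $G_{u_i}(\Delta_i)$ holds for $N<i\le C\ell$. Lemmas~\ref{lem:run} and~\ref{lem:help} give (a). Moreover, $\bbP_p(G_{u_i}(\Delta_i))\ge e^{-\phi(ip^\alpha)}$, where $\phi(x)=-C\log(1-e^{-cx})$ is decreasing and integrable on $(0,\infty)$. By the Harris inequality, for $|J|\le\gamma N$,
\[-\log\bbP_p(G_J)\le C\log(1/p)+p^{-\alpha}\Bigl(\int_0^{\gamma K}\phi+\int_{K-1}^\infty\phi\Bigr).\]
There are at most $(e/\gamma)^{\gamma N}$ such sets $J$. Since $p^{-\alpha}\le C\log n$, taking $K$ large and then $\gamma$ small gives (b).

\emph{Unbalanced families.} We use $\cQ_1$. Let $h=\lceil Kp^{-\alpha}\log(1/p)\rceil$, and let $D_0$ be the Minkowski sum of a fixed $\lambda_0$-droplet and the segment from $0$ to $hu^*$. This is a $\lambda_0$-droplet of height at least $h$, with $N\le Ch$ sites. Let $T_1,\dots,T_N$ be its single sites, and let $G_i=\{T_i\subset A\}$.

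During forward growth from $D_0$, each new side has at least $c_1h$ sites, for a constant $c_1>0$. Let $G_0$ be the event that, within $\Lambda_{\ell^3}$, the event $G_u(\Delta)$ holds for all front directions $u$ and all $u$-segments $\Delta$ of $\lfloor c_1h\rfloor$ sites, and every $u^*$-segment of $\ell_1$ sites contains a run of sites of $A$. As $\ell\le p^{-C}$, we have $\bbP_p(G_0)\ge1/2$ for large $K$.

Under the hypothesis of (a), $D_0$ is infected. Forward growth continues until the top side has length $\ell^2$. Upward growth then infects $\lceil3\ell\|u^*\|\rceil$ further lines, each losing at most $C\ell_1$ at either end. Since $\ell\ell_1=o(\ell^2)$, this yields a seed. For (b), \eqref{eq:BDMS} gives $2^N=n^{o(1)}$ and
\[-\log\bbP_p(G_J)\le1+\gamma N\log(1/p)\le1+CK\gamma\log n,\]
so it suffices to take $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:giant}]
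Let $c_0=\gamma/(2W)$, and call $A$ \emph{dense} if $|\bbT\setminus[A]|\le c_0n^2$. First take $p\in I$, and let $f(A)$ indicate that $[A]$ contains a seed.

Suppose that $A$ is dense and $f(A)=0$. For a uniformly random $x\in\bbT$, the set $J(x)=\{i:x+T_i\not\subset[A]\}$ has expected size at most $Wc_0N=\gamma N/2$. So $|J(x)|\le\gamma N$ for at least half of the sites $x$. For each of them, Lemma~\ref{lem:tests}(a) shows that the translate of $G_{J(x)}$ by $x$ is a trigger for $f$.

For fixed $J$, the $n^2$ translates of $G_J$ split into $n^{o(1)}$ families of events determined by disjoint sets. Apply Lemma~\ref{lem:OS} to each family, with $T=n^2$ and $\pi=n^{-1/4}$. This gives
\[\frac{n^2}2\,\bbP_p(A\text{ is dense},\ f(A)=0)\le n^{1/4+o(1)}\cdot n^{9/8}.\]
Together with Lemma~\ref{lem:seed}, this proves the theorem for $p\in I$.

In particular, by~\eqref{eq:FK}, $A$ is dense with probability $o(1)$ at $p=\pc/2$. Being dense is an increasing event, so the same holds for all smaller $p$. For $p\ge2\pc$, the set $A$ percolates with high probability, again by~\eqref{eq:FK}.
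\end{proof}

\end{document}
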